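# Bipositive bases for the non-abelian Fourier transform: all symmetric groups, and a criterion for all finite groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Γ be a finite group. Let $M(\Gamma)$ be the set of pairs $(x,\sigma)$, up to conjugacy, where $x\in\Gamma$ and σ is an irreducible representation of the centralizer $Z(x)$. Lusztig's non-abelian Fourier transform $A=A_\Gamma$ on $\mathbf C[M(\Gamma)]$ has the matrix

$$\{(x,\sigma),(y,\sigma')\}=\frac1{|Z(x)||Z(y)|}\sum_{g:\ gyg^{-1}\in Z(x)}\operatorname{tr}(g^{-1}x^{-1}g,\sigma')\operatorname{tr}(gyg^{-1},\sigma).$$

The *coefficients* of a vector are its coordinates in the basis $M(\Gamma)$. A vector $f$ is *bipositive* if $f$ and $Af$ have nonnegative real coefficients. We call a basis $B$ a *Lusztig basis* if it has the four properties of [L26, 0.2]:

- **(I)** Every element of $B$ is bipositive.
- **(II)** There is a unique bijection $M(\Gamma)\to B$ such that each $(x,\sigma)$ occurs in its image, and it occurs with coefficient 1.
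- **(III)** The matrix expressing $B$ in terms of $M(\Gamma)$ is unitriangular for some order.
- **(IV)** The matrix of $A$ in the basis $B$ is triangular for some other order, with diagonal entries ±1.

**Previous results.** The main theorem of [L26] constructs such a basis for $S_n$ with $n\le5$, correcting [L20] for $n=5$. Its coefficients lie in $\mathbf N$, except for one equal to $\varphi=(1+\sqrt5)/2$ when $n=5$. Elementary abelian 2-groups are treated in [L20, L20a]. I know of no earlier result for $S_n$ with $n\ge6$, and of no general criterion.

**New results.** Let $K_n$ be the field generated by $\cos(2\pi/q)$ for the odd prime powers $q\le n$ and by $\cos(4\pi/q)$ for the powers of two $q\le n$. Let $\mathcal O_n$ be its ring of integers.

**Theorem A.** *For every $n\ge1$, the space $\mathbf C[M(S_n)]$ has a Lusztig basis $B_n$, and these bases can be chosen so that:*

1. *All coefficients are nonnegative elements of $\mathcal O_n$. For $n\le5$ they lie in $\mathbf N$, except for one coefficient φ when $n=5$.*
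2. *Induction from $S_a\times S_b$ to $S_{a+b}$ maps $B_a\times B_b$ into $B_{a+b}$.*

*The field $K_n$ is optimal: the coefficients of any basis satisfying (IV) generate a field containing $K_n$.*

In particular, the irrationality $\sqrt5$ in Lusztig's basis for $S_5$ cannot be avoided.

Let $K_\Gamma$ be the field generated by the entries of $A_\Gamma$.

**Theorem B.** *For a finite group Γ the following are equivalent:*

- *(a) Γ has a Lusztig basis.*
- *(b) The matrix $A_\Gamma$ is real.*
- *(c) Every commuting pair $(x,y)$ is conjugate to $(x^{-1},y^{-1})$.*

*If these hold, a Lusztig basis with coefficients in a field $L\subset\mathbf C$ exists if and only if $L\supset K_\Gamma$. It can be chosen to contain a basis of the fixed space of $A$. The conditions hold for every finite Coxeter group.*

The bases involve choices, and I do not claim that they coincide with Lusztig's for $n\le5$. Integrality is claimed only in Theorem A, where it is the main difficulty. Two ideas come from [L20, L26]: inducing from primitive elements, and adding multiples of $(1,1)$ to obtain bipositivity.

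Property (II) follows from (III), because a permutation π of a finite ordered set with $\pi(i)\ge i$ for all $i$ is the identity. So we need not check it.

## 2. Arbitrary finite groups

We use the standard model of $\mathbf C[M(\Gamma)]$ as the conjugation-invariant functions on commuting pairs (see e.g. [CCC]). The element $(x,\sigma)$ is the function which equals $\operatorname{tr}(y^{-1},\sigma)$ at $(x,y)$ and vanishes when the first entry is not conjugate to $x$. The coefficient of $(x,\sigma)$ in $f$ is $|Z(x)|^{-1}\sum_{h\in Z(x)}f(x,h)\operatorname{tr}(h,\sigma)$. Comparing with the definition of $A$ gives

$$(Af)(x,y)=f(y,x).$$

Thus $A^2=1$. The coefficients of $A(1,1)$ are the positive numbers $\dim\sigma/|Z(x)|$.

Write $\zeta_m=e^{2\pi i/m}$, and let $e$ be the exponent of Γ. For $tt'\equiv1 \pmod e$, let $\sigma_t$ be the automorphism $\zeta_e\mapsto\zeta_e^t$, and put $(\Pi_tf)(x,y)=f(x^{t'},y^t)$. The first assertion below is the usual Galois symmetry of modular data (cf. [CGR]).

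**Lemma 1.** *We have $\sigma_t(A)=A\Pi_t$. If a basis with coefficients in $L$ satisfies (IV), then $L\supset K_\Gamma$.*

*Proof.* Applying $\sigma_t$ to coefficients is the operation $(\gamma_tf)(x,y)=\sigma_t(f(x,y^{t'}))$. Hence $(\gamma_tA\gamma_t^{-1}f)(x,y)=f(y^{t'},x^t)$, which is the first assertion.

Let $\sigma\in\operatorname{Gal}(L(\zeta_e)/L)$ restrict to $\sigma_t$. In the given basis, the matrix of $A\Pi_t$ is obtained by applying σ to the matrix of $A$. Both are triangular, with the same diagonal. So $\Pi_t$ is unipotent. It has finite order, so $\Pi_t=1$ and σ fixes $A$. ∎

**Proof of Theorem B.** Lemma 1 with $t=-1$ gives (b)⇔(c). If (a) holds, then $A$ maps a basis of real vectors to real vectors, so (b) holds.

Assume (b), with $\Gamma\neq1$. Write $(e_j)$ for the basis $M(\Gamma)$, with $e_0=(1,1)$. Let $U_1$ be the real fixed space of $A$. It contains the strictly positive vector $e_0+Ae_0$, so it is spanned by its nonnegative vectors.

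Suppose that $0\ne U_k\subset U_1$ is defined over $K_\Gamma$ and is spanned by its cone of nonnegative vectors. We choose an index $j_k\ne0$.

- If $\dim U_k\ge2$, this pointed polyhedral cone has at least two facets. So some facet is cut out by a coordinate $j_k\ne0$.
- If $\dim U_k=1$, take any $j_k\ne0$ in the support of $U_k$. One exists because $Ae_0\ne e_0$.

Let $U_{k+1}$ be the hyperplane of $U_k$ on which coordinate $j_k$ vanishes. It is again defined over $K_\Gamma$ and spanned by nonnegative vectors. Choose a nonnegative $b_{j_k}\in U_k$ with coefficients in $K_\Gamma$ and $j_k$-coordinate 1. These vectors form a basis of $U_1$.

Put $b_0=e_0$. For the remaining $j$ put $b_j=e_j+ce_0$, where $c\in\mathbf N$ is so large that $Ab_j\ge0$. All the $b_j$ are bipositive. They are unitriangular for the order

$$j_1>j_2>\dots>\text{(remaining indices)}>0.$$

Since $A=1$ on $U_1$ and $A=-1$ on the quotient by $U_1$, property (IV) holds. With Lemma 1 this proves all but the last assertion.

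For a finite real reflection group, Guralnick and Montgomery [GM] proved that every simple module of the Drinfeld double has Frobenius–Schur indicator +1. Hence every such module is self-dual. This says that every basis function is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$, which is (c). ∎

## 3. Symmetric groups: reduction to transitive pairs

### 3.1. The induction ring

Put $R_n=\mathbf C[M(S_n)]$ and $R=\bigoplus_{n\ge0}R_n$. Induction defines a product $(x,\sigma)(x',\sigma')=(x\times x',\operatorname{Ind}(\sigma\boxtimes\sigma'))$. For $f\in R_a$ and $g\in R_b$ it reads

$$(fg)(x,y)=\sum_Y f((x,y)|_Y)\,g((x,y)|_{Y^c}),$$

where $Y$ runs over the $a$-element subsets stable under $x$ and $y$. So $A$ is a ring automorphism of $R$, and products of bipositive elements are bipositive.

A *colour* is a pair $(m,k)$ with $m\geq1$ and $k\in\mathbf Z/m$. Let $x\in S_{mr}$ have cycle type $(m^r)$, so that $Z(x)=(\mathbf Z/m)\wr S_r$. Let $h_r^{m,k}\in M(S_{mr})$ be the basis function whose value at $(x,(c_1,\dots,c_r;\pi))$ is $\zeta_m^{k(c_1+\dots+c_r)}$.

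We use the representation theory of wreath products [Mac, Ch. I, §7 and Appendix B] in the following form. The ring $R$ is a tensor product of rings of symmetric functions, one for each colour. The $h_r^{m,k}$ are the complete symmetric functions, and $\bigsqcup_n M(S_n)$ consists of the products of Schur functions, one in each colour. In particular $R$ is the polynomial ring on the $h_r^{m,k}$.

### 3.2. Transitive pairs

A transitive commuting pair in $S_n$, up to conjugacy, is the same as a subgroup of index $n$ in $\mathbf Z^2$. It is determined by the order $m$ of $x$ and the residue $b\in\mathbf Z/m$ with $y^{n/m}=x^b$. Putting $\xi=\zeta_m^b$, we identify these classes with

$$X_n=\{(m,\xi):\ m\mid n,\ \xi^m=1\}.$$

We call $m$ the *level*. Suppose $\xi=\zeta_d^u$ has order $d$. Then $y^{n/m}=(x^{m/d})^u$, and $y$ has order $nd/m$. So exchanging $x$ and $y$ acts on $X_n$ by

$$\tau(m,\zeta_d^u)=(nd/m,\ \zeta_d^{u^{-1}}),\qquad u\in(\mathbf Z/d)^\times. \tag{1}$$

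The map $(x,y)\mapsto(x^{t'},y^t)$ acts on each transitive constituent by $\xi\mapsto\xi^{t^2}$. So $\Pi_t=1$ on $R_n$ exactly when $t^2\equiv1$ modulo every $m\le n$. The fixed field of these $\sigma_t$ is $K_n$. By Lemma 1, $K_{S_n}=K_n$. Thus $A$ is real, and the optimality assertion of Theorem A holds.

Let $Q_n$ be the space of functions on $X_n$, with $Af=f\circ\tau$. It has the basis $e_{m,k}$, indexed by the set $I_n$ of colours with $m\mid n$, where $e_{m,k}$ equals $\xi^k$ on level $m$ and 0 elsewhere. Write $0$ for the index $(1,0)$, and Σ for the set of indices of level $n$. Then

$$nAe_0=\sum_{i\in\Sigma}e_i.$$

Restriction $R_n\to Q_n$ commutes with $A$. It kills products of elements of positive degree and sends $h^{m,k}_{n/m}$ to $e_{m,k}$. So its kernel is spanned by those products.

Call a basis $(v_i)_{i\in I_n}$ of $Q_n$ *admissible* if:

- **(a)** for some total order on $I_n$ with least element 0, we have $v_i=e_i+\sum_{j<i}c_{ij}e_j$ with $0\le c_{ij}\in\mathcal O_n$;
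- **(b)** $A$ is triangular in this basis, for some order;
- **(c)** every $Av_i$ has nonnegative coordinates on Σ.

**Proposition 2.** *Every $Q_n$ has an admissible basis. For $n\le5$ the $c_{ij}$ can be taken in $\mathbf N$, except for one equal to φ when $n=5$.*

### 3.3. Proof of Theorem A from Proposition 2

For $i=(m,k)\in I_n$ write $h_{n,i}=h^{m,k}_{n/m}$. Put $u_n=\sum_{a=1}^{n-1}h_{a,0}h_{n-a,0}$, and define

$$P_{n,0}=h_{n,0},\qquad P_{n,i}=h_{n,i}+\sum_{j<i}c_{ij}h_{n,j}+c_nu_n\quad(i\ne0),$$

where $c_n\in\mathbf N$ is large. Let $B_n$ be the set of monomials of degree $n$ in the $P$'s. Assertions 1 and 2 of Theorem A are then clear.

*Property (I).* The element $h_{a,0}$ is $(1,1)\in M(S_a)$, so all coefficients of $Ah_{a,0}$ are positive. Hence $Au_n$ has a positive coefficient at $(x,\sigma)$ whenever $x$ is not an $n$-cycle. The coefficients of $AP_{n,i}$ at $n$-cycles are the Σ-coordinates of $Av_i$, which are nonnegative. So for large $c_n$ every $P_{n,i}$ is bipositive, and so is every monomial.

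*Property (III).* Order the variables $h_{n,i}$ so that variables of larger degree are smaller, using the order in (a) within each degree. The *weight* of a monomial is the total degree of its factors with $i\ne0$.

Compare monomials of the same degree first by weight. If the weights agree, look at the least variable whose exponents differ, and declare the monomial with the larger exponent to be smaller. This order is compatible with multiplication, and $P_{n,i}=h_{n,i}+{}$smaller monomials. So the $P$-monomials are unitriangular in the $h$-monomials.

In each colour, $h_\lambda$ is $s_\lambda$ plus Schur functions $s_\mu$ with μ strictly dominating λ [Mac, I.6]. For such μ, the largest part whose multiplicities in λ and μ differ occurs more often in μ. These replacements preserve weight, so they give smaller monomials. Hence the $h$-monomials are unitriangular in $M(S_n)$ for the same order.

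*Property (IV).* By (b), $AP_{n,i}$ equals $\pm P_{n,i}$, plus a combination of the $P_{n,j}$ that come earlier in the order of (b), plus a polynomial in generators of lower degree. Order the generators by increasing degree, and by the order of (b) within each degree. Then $A$ is triangular, with diagonal entries ±1, for the lexicographic order on monomials in which the largest generator is the most significant. ∎

### 3.4. Reduction of Proposition 2 to prime powers $q\ge7$

The case $n=1$ is trivial. Let $n=n'n''$ with coprime factors. Intersecting subgroups of $\mathbf Z^2$ gives a τ-equivariant bijection $X_{n'}\times X_{n''}\to X_n$. It is given by

$$m=m'm'',\qquad b\equiv (n''/m'')\,b'\pmod{m'},\qquad b\equiv(n'/m')\,b''\pmod{m''}.$$

On each level this is a group isomorphism. So $Q_n=Q_{n'}\otimes Q_{n''}$, compatibly with $A$, the bases $(e_i)$, the index 0 and the sets Σ. With lexicographic orders, a tensor product of admissible bases is admissible. We may therefore assume that $n=q$ is a prime power.

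For $q\le5$, order the indices by $m$ and then by $k\in\{0,\dots,m-1\}$. Let $c\in\mathbf N$ be large.

- For $q=2,3$, the vectors $e_{q,k}+e_0$ form a basis of the fixed space. Adjoin $e_0$.
- For $q=4$, the vectors $e_{4,k}+e_{2,k}+e_0$ and $e_{2,1}+e_{2,0}$ form a basis of the fixed space. Adjoin $e_0$ and $e_{2,0}+ce_0$.
- For $q=5$, following [L26, 1.4], take in this order
$$e_{5,0}+e_0,\quad e_{5,4}+e_{5,1}+2e_0,\quad e_{5,3}+e_{5,2}+2e_0,\quad e_0,\quad e_{5,2}+\varphi e_{5,1}+3e_0,\quad e_{5,1}+ce_0.$$
The first three are fixed, and $Ae_0$ lies in the span of the first four. The fifth is a fixed vector plus $(2-\varphi)e_0$, because $\zeta_5^4+\varphi\zeta_5^2$ is real.

These bases are admissible. The remaining sections treat $q\ge7$.

## 4. An integral triangularization criterion

Let $K\subset\mathbf R$ be a number field other than $\mathbf Q$, with ring of integers $\mathcal O$. By Dirichlet's theorem, $\mathcal O$ has arbitrarily small units of either sign. In particular its nonzero ideals are dense in $\mathbf R$.

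Let $I$ be a finite set, $V=K^I$ and $\Lambda=\mathcal O^I$. For a subspace $F$ and $J\subset I$, call $(F,J)$ *good* if the projection $F\cap\Lambda\to\mathcal O^J$ is bijective. Each class in $V/F$ then has a unique representative vanishing on $J$, and we use its coordinates as coordinates on $V/F$.

If $(F,J)\subset(F',J')$ are good, the coordinates in $J'\setminus J$ identify $(F'\cap\Lambda)/(F\cap\Lambda)$ with $\mathcal O^{J'\setminus J}$. A vector of $F'/F$ is *unimodular* if these coordinates generate the ideal $\mathcal O$.

**Proposition 3.** *Let $A$ be an involution of $V$. Let $0\in I$, $s\in\Sigma\subset I\setminus\{0\}$, and let $D$ be a positive integer. Assume:*

- **(H1)** *$DA\Lambda\subset\Lambda$ and $DAe_0=\sum_{i\in\Sigma}e_i$.*
- **(H2)** *There are good pairs $(G_k,J_k)$ for $0\le k\le r$, where $r\geq1$ and $G_0\subset\dots\subset G_r$ are $A$-stable, with*
$$G_0=\langle e_0,Ae_0\rangle,\qquad J_0=\{0,s\},\qquad J_k=J_{k-1}\sqcup\{i_k,j_k\}.$$
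*Each $G_k/G_{k-1}$ has unimodular eigenvectors for both $+1$ and $-1$, and $A=1$ on $V/G_r$.*
- **(H3)** *For $1\le k\le r$, the coordinate $i_k$ on $V/G_{k-1}$ vanishes on neither eigenspace of $A$.*
- **(H4)** *Some $\rho\in\mathbf R_{\ge0}^I$ vanishes on $J_0\cup\{i_1\}$ and has $\rho+A\rho$ positive outside $\Sigma\cup\{0\}$.*

*Then $V$ has a basis satisfying (a), (b), (c) of §3.2, with $\mathcal O$ in place of $\mathcal O_n$.*

*Proof.* We first move the flag into a positive position, and then use $e_0$ to turn it into a complete flag.

**Step 1: integral flags are dense.** Let $\mathcal F$ be the manifold of real $A$-stable flags $G_0=G_0'\subset G'_1\subset\dots\subset G'_r$ whose successive quotients are planes with eigenvalues $1,-1$. It is a product of two flag manifolds, one for each eigenspace of $V_{\mathbf R}/G_0$. Call a flag *integral* if it is defined over $K$ and satisfies (H2) with the given $J_k$. We claim that integral flags are dense in $\mathcal F$.

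Write a superscript ε for an eigenspace, and put $G'_{r+1}=V$. Fix $1\le k\le r$ and a sign ε, and consider the fibration of $\mathcal F$ that forgets $(G_k')^\varepsilon$. Its fibre through a flag is $\mathbf P(H'/H)$, where

$$H=G'_{k-1}+(G'_k)^{-\varepsilon},\qquad H'=G'_k+(G'_{k+1})^{\varepsilon}.$$

Suppose the flag is integral. Then $U=H'\cap K^{I\setminus J_k}$ is a complement to $G'_k$ in $H'$. Let μ be a linear combination of the coordinates in $J_k$ whose kernel on $G'_k$ is $H$. Put $T_ux=x+\mu(x)u$. For $u\in U_{\mathbf R}$, the map $T_u$ preserves $H$, $H'$ and each $G'_l$ with $l\ne k$. The spaces $T_uG'_k$ form a dense affine chart of the fibre.

Take $u\in N(U\cap\Lambda)$, with $N$ a sufficiently divisible positive integer. Then $T_u$ is an automorphism of Λ which does not change the coordinates in $J_k$. So $(T_uG'_k,J_k)$ is good.

To check unimodularity in the altered planes, transport $A$ to $A_u=T_{-u}AT_u$, acting on the original planes. One eigenline is unchanged in each: it is $H/G'_{k-1}$ in the $k$-th plane and, if $k<r$, $H'/G'_k$ in the next. Let $b$ be a unimodular generator of this line, and $b'$ a unimodular eigenvector of $A$ of the opposite sign.

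The other eigenline of $A_u$ is spanned by $b'+\psi(u)b$, where ψ is a polynomial over $K$ with $\psi(0)=0$. For sufficiently divisible $N$ we have $\psi(u)\in\det(b,b')\mathcal O$. Then $b'+\psi(u)b$ is unimodular. Indeed, it is congruent to $b'$ modulo any prime dividing $\det(b,b')$, and $b,b'$ are independent modulo any other prime.

Thus integral flags are dense in every fibre containing one. The fibrations are open maps, so the closure of the set of integral flags is a union of fibres of each of them. Any two flags are joined by finitely many changes of a single subspace. The closure is nonempty by (H2), so it is all of $\mathcal F$.

**Step 2: a positive integral flag.** Consider flags for which every projection $G'_k\to\mathbf R^{J_k}$ is bijective. For such a flag, let $y_k$ be the unique vector of $G_k'$ in $e_{j_k}+\mathbf R^{I\setminus J_k}$. We find an integral flag such that:

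- (P1) no $y_k$ is an eigenvector modulo $G'_{k-1}$;
- (P2) each $y_k$ is positive on $I\setminus J_k$;
- (P3) $y_1+Ay_1$ is positive outside $\Sigma\cup\{0\}$.

These conditions are open, so by Step 1 it suffices to find a real flag satisfying them.

For each $k$ and ε, require that $G'_{k-1}+(G'_k)^\varepsilon$ project bijectively to $\mathbf R^{J_{k-1}\cup\{i_k\}}$. This condition is Zariski open, and it is nonempty by (H3). The bijectivity of the maps $G'_k\to\mathbf R^{J_k}$ is also a nonempty Zariski open condition. Since $\mathcal F$ is irreducible, some flag satisfies all these conditions. For that flag both eigenlines in each plane have nonzero $i_k$-coordinate, so (P1) holds.

Now consider arbitrary tuples $y_k\in e_{j_k}+\mathbf R^{I\setminus J_k}$. Require, for each $k$, that the vectors

$$e_0,\ Ae_0,\ y_1,\ Ay_1,\ \dots,\ y_k,\ Ay_k$$

have nonzero $J_k$-minor. We have just shown that such a tuple exists, so such tuples are dense. Each defines a flag satisfying (P1), by taking these spans.

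The tuples satisfying (P2) and (P3) form a nonempty open set. For $y_1$ one can normalize $\rho+\delta\sum_{j\notin J_0\cup\{i_1\}}e_j$ with small $\delta>0$. So the required flag exists. From now on we call it $(G_k)$.

**Step 3: a complete flag.** Order $I$ by

$$s>i_1>j_1>\dots>i_r>j_r>(\text{elements of }I\setminus J_r)>0.$$

Call $v$ *strong with pivot $i$* if $v=e_i+\sum_{j<i}c_je_j$ with all $c_j\in\mathcal O$ positive, and $Av$ is positive on Σ. Put

$$J_k^*=J_k\setminus\{0\},\qquad J^*_{-1}=\emptyset,\qquad \varepsilon_k=(-1)^k,\qquad g_k=D(1+\varepsilon_kA)e_0.$$

We construct $A$-stable spaces $F_{k-1}\subset E_k\subset G_k$ such that:

1. $(F_{k-1},J^*_{k-1})$ and $(E_k,J_k^*)$ are good, and $A=\varepsilon_k$ on $E_k/F_{k-1}$;
2. $g_k$ lies in $E_k$ and is unimodular in $E_k/F_{k-1}$;
3. for $k\ge1$, $E_k$ is spanned by $F_{k-1}$ and two strong vectors with pivots $i_k,j_k$.

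Start with $F_{-1}=0$ and $E_0=Kg_0$. Suppose stage $k<r$ has been reached. Write $\varepsilon=\varepsilon_k$ and $g=g_k$, and work modulo $F_{k-1}$. Note that $G_k=E_k\oplus Ke_0$, and that $A=-\varepsilon$ on $G_k/E_k$.

*Lifting an eigenvector.* By 2, some $\mathcal O$-combination μ of the coordinates in $J_k^*\setminus J^*_{k-1}$ has $\mu(g)=1$. The form $\lambda=D\mu\circ(\varepsilon A-1)$ is integral on Λ and kills $E_k$. It satisfies $\lambda(e_0)=1$ and $\lambda A=-\varepsilon\lambda$.

Lift a unimodular ε-eigenvector of $G_{k+1}/G_k$ to an integral vector vanishing on $J_k$. Subtract an integral multiple of $e_0$ to obtain $b$ with $\lambda(b)=0$. Then $(A-\varepsilon)b$ lies in $G_k\cap\ker\lambda=E_k$. It also lies in the $(-\varepsilon)$-eigenspace, so it is zero modulo $F_{k-1}$. Hence the ε-eigenspace of $G_{k+1}/F_{k-1}$ is $(E_k/F_{k-1})\oplus Kb$.

*The next spaces.* For a unit $\omega\in\mathcal O$, to be chosen below, put

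$$F_k=\{x+\omega\mu(x)b:\ x\in E_k\}.$$

Then $(F_k,J_k^*)$ is good, and $A=\varepsilon$ on $F_k/F_{k-1}$. In the three-dimensional space $G_{k+1}/F_k$, the ε-eigenspace is $Kb$ and $g\equiv-\omega b$. Since $b$ is unimodular, every $x\in G_{k+1}\cap\Lambda$ satisfies

$$D(1+\varepsilon A)x\equiv\theta(x)\,\omega b\pmod{F_k}\qquad\text{with }\theta(x)\in\mathcal O.$$

So $x+\theta(x)e_0$ lies in the $(-\varepsilon)$-eigenspace modulo $F_k$.

Let $x_{k+1}$ be the vector of $G_{k+1}$ in $e_{i_{k+1}}+\mathcal O^{I\setminus J_{k+1}}$. Put

$$X=x_{k+1}+\theta(x_{k+1})e_0,\qquad Y=y_{k+1}+\theta(y_{k+1})e_0,\qquad E_{k+1}=F_k+KX+KY.$$

Then $E_{k+1}/F_k$ is the $(-\varepsilon)$-eigenspace of $G_{k+1}/F_k$, and condition 1 holds. Condition 2 holds because $g_{k+1}$ is a $(-\varepsilon)$-eigenvector and $g_{k+1}=2De_0-g\equiv2De_0+\omega b$.

*Choosing ω.* Modulo $F_{k-1}$ write

$$D(1+\varepsilon A)y_{k+1}=\alpha b+x,\qquad x\in E_k. \tag{2}$$

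Here α and $x$ do not depend on ω, and $\alpha\ne0$ by (P1). It follows that $\theta(y_{k+1})=\alpha/\omega-\mu(x)$.

Take ω small and of the same sign as α. Then $\theta(y_{k+1})$ is large and positive, so $Y$ is strong by (P2) and (H1). For large $N\in\mathbf N$ the vector $X+NY$ is strong too. This gives condition 3.

For small enough ω, the space $F_k$ is also spanned over $F_{k-1}$ by strong vectors with pivots in $J_k^*\setminus J^*_{k-1}$:

- For $k\ge1$, use $v+\omega\mu(v)b$ for the two vectors $v$ in condition 3. They remain strong because $b$ is supported below $j_k$.
- For $k=0$, use the fixed vector $g_0+\omega b$. It is positive on $\Sigma\cup\{0\}$ because ω is small. It is positive elsewhere by (2) and (P3), since $x\in Kg_0$ vanishes there.

*Conclusion.* Put $F_r=E_r$. Take the strong vectors obtained for $F_0\subset\dots\subset F_r$, then $e_0$, and then $e_i+ce_0$ for $i\notin J_r$, with $c\in\mathbf N$ large. This basis satisfies (a) and (c). It satisfies (b) because $A$ is scalar on each $F_k/F_{k-1}$, on $G_r/F_r$ and on $V/G_r$. ∎

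## 5. Prime powers

Let $q=p^a\ge7$. We apply Proposition 3 with $K=K_q$, which contains $\sqrt5$, and with $I=I_q$ and $D=q$. The flag will come from Newton interpolation.

Let $\Delta=\{t\in(\mathbf Z/q)^\times:t^2=1\}$. Put $K^\circ=\mathbf Q(\zeta_q)^\Delta\subset K_q$, with ring of integers $\mathcal O^\circ$. There is exactly one prime of $K^\circ$ above $p$. It is principal, generated by the norm of $1-\zeta_q$.

A *$p$-unit* means a unit of $\mathbf Z[\zeta_q,1/p]$. Differences of distinct $q$-th roots of unity are $p$-units. Hence so is $\xi+\xi^{-1}$ when $\xi^q=1$ and $\xi^4\ne1$.

The group Δ acts on $X_q$ by $\xi\mapsto\xi^t$, and commutes with τ by (1). The entries of $A$ are the numbers $m^{-1}\sum_{\xi^m=1}e_j(\tau(m,\xi))\xi^{-k}$. They are therefore Δ-invariant and lie in $q^{-1}\mathcal O^\circ$. This proves (H1).

### 5.1. An interpolation basis

Call $(m,\xi)$ *real* if $\xi=\pm1$. Call a Δ-orbit a *node*. A node is a real point, a pair $\{\xi,\xi^{-1}\}$, or a quadruple $\{\pm\xi,\pm\xi^{-1}\}$. The last case occurs exactly when $p=2$ and ξ has order $q$.

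List the nodes in the following order of types:

1. nodes fixed pointwise by τ;
2. nonreal nodes whose level is changed by τ;
3. the remaining nonreal nodes;
4. the remaining real points, whose level is necessarily changed by τ.

Place $o$ and $\tau o$ next to each other when they differ, and end with $(1,1),(q,1)$. A real point is fixed only if $\xi=1$ and $m^2=q$, or $\xi=-1$ and $m^2=2q$. So each level has at most one real point of type 1.

On level $m$ write $z^k$ for $e_{m,k}$, and put $w=z+z^{-1}$. Represent $\mathbf Z/m$ by the first $m$ terms of $0,1,-1,2,-2,\dots$. Leading terms refer to this order.

Let $o$ be a node of level $m$, and suppose the earlier nodes contain ν points of that level. Put

$$N_o=z^{-\lfloor\nu/2\rfloor}\prod(z-\xi),$$

the product being over those ν points. If ν is even, none of them is real, and $N_o$ is a monic polynomial in $w$. If ν is odd, exactly one of them, η, is real, and $N_o$ is $z-\eta$ times a monic polynomial in $w$.

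Attach to $o$ the following vectors, extended by zero to the other levels.

| Node | Vectors |
|---|---|
| one point | $N_o$ |
| two points, ν even | $N_o,\ zN_o$ |
| two points, ν odd | $N_o,\ (1-\eta z^{-1})N_o$ |
| four points | $N_o,\ zN_o,\ wN_o,\ zwN_o$ |

In the third row, note that $(1-\eta z^{-1})(z-\eta)=w-2\eta$. In the last row, the earlier points of level $q$ are nonreal and form a set stable under $\xi\mapsto-\xi$. So $N_o$ is an even or odd polynomial in $w$ in that case.

These vectors have coefficients in $\mathcal O^\circ$ and leading coefficient 1. On each level, their leading exponents run through the $m$ exponents in order. They therefore form a basis of Λ, and *the span of any subset of them is good with respect to its set of leading indices*.

The vectors attached to $o$ vanish on earlier nodes. By counting dimensions, those attached to a final segment of the list span all functions supported on that segment.

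For an attached vector $v$, put $v^\flat=v$ if $o$ is real or $v$ is a polynomial in $w$; call such $v$ *symmetric*. Otherwise $v=(z-c)E(w)$ with $c\in\{0,\pm1\}$, and we put

$$v^\flat=v(z)-v(z^{-1})=(z-z^{-1})E(w).$$

The table gives three facts:

- On $o\cup\tau o$, each $v^\flat$ transforms by a character of Δ.
- Each character occurring in the functions on $o$ arises from exactly one vector attached to $o$.
- The values of $v^\flat$ on $o$ are $p$-units.

### 5.2. The flag, and (H2)

Run backwards through the sets $o\cup\tau o$ of types 4, 3 and 2. Add their attached vectors two at a time, in the following pairs $(v,v')$.

- **(α)** If $\tau o\ne o$, let $\tau o$ be the later node. Pair the vector $v$ of $o$ with the vector $v'$ of $\tau o$ having the same character. Take symmetric pairs first.
- **(β)** If $\tau o=o$ and $p$ is odd, then τ acts on $o$ by $\xi\mapsto\xi^{-1}$. Take $(N_o,zN_o)$.
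- **(γ)** Suppose $\tau o=o$ and $p=2$. In (1) we then have $u^2\equiv t\not\equiv1\pmod d$ for some $t\in\Delta$. This forces $t=1+q/2$ and $d=q$, so τ acts on $o$ by $\xi\mapsto-\xi$. Take $(N_o,wN_o)$ and then $(zN_o,zwN_o)$.

Let $G_0\subset\dots\subset G_r$ be the successive spans, and $J_k$ their sets of leading indices. The pairs $(G_k,J_k)$ are good. The first two vectors are $e_0$ and $\sum_ke_{q,k}=qAe_0$. Only nodes of type 1 are left at the end, so $A=1$ on $V/G_r$. Also $r\ge1$, since τ moves $(q,\zeta_q^2)$.

Each $G_k$ is $A$-stable. To see this, work modulo the functions supported on later nodes, which form an $A$-stable space. In case (α), the vectors added so far span a sum of Δ-isotypic components of the functions on $o\cup\tau o$; this is why symmetric pairs come first. In case (β), they span all functions on $o$. In case (γ), $v$ and $v'$ are eigenvectors of opposite signs, and they are unimodular.

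It remains to find unimodular eigenvectors in cases (α) and (β). Write

$$Av'\equiv\alpha v+\beta v'\pmod{G_{k-1}},\qquad \alpha,\beta\in q^{-1}\mathcal O^\circ.$$

The coefficient α is a $p$-unit. In case (β) it equals $\xi+\xi^{-1}$. In case (α), project to the character of $v$ and evaluate at a point $P\in o$, which gives $\alpha=(v')^\flat(\tau P)/v^\flat(P)$.

The coordinates of each eigenvector $Av'\pm v'\equiv\alpha v+(\beta\pm1)v'$ thus generate a fractional ideal of $\mathcal O^\circ$ which is a power of the prime above $p$. That ideal is principal, so the eigenvector can be rescaled to be unimodular. This proves (H2).

### 5.3. The choice of $i_k$, and (H3)

We must choose $i_k\in J_k\setminus J_{k-1}$ so that the corresponding coordinate ℓ on $V/G_{k-1}$ satisfies $\ell A\ne\pm\ell$. Note that $G_{k-1}$ is the direct sum of its components on the various levels.

*Types 2 and 4.* Here $v$ and $v'$ lie on different levels. They span the two coordinate lines of $G_k/G_{k-1}$, and $A$ interchanges these lines. So either index works. Choose one whose level $m$ satisfies $m^2\ne q$.

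*Type 3, $p$ odd.* Since α is a $p$-unit, $A\not\equiv1\pmod 2$ on the lattice of $G_k/G_{k-1}$. So its matrix in the two coordinates is not diagonal. Choose a row containing a nonzero off-diagonal entry.

*Type 3, $p=2$.* Let $m$ be the level. The order $d=m^2/q$ of the points of $o$ is at least 16, because all odd squares are 1 modulo 8. So this level has no fixed real point, and its points of order 8 have type 2.

Let Φ be the monic polynomial in $w$ with simple zeros at the points of level $m$ up to and including $o\cup\tau o$, and no other zeros. It is divisible by $w^2-2$. We have $v'=z^\kappa E(w)$, where $\kappa\in\{0,1\}$ and $E$ is monic of degree $\deg\Phi-1$ or $\deg\Phi-2$. So for a suitable $\kappa'\in\{0,1\}$, the level-$m$ function

$$f=z^\kappa w^{\kappa'}\,\Phi/(w^2-2)$$

has the same leading term as $v'$. Let $i_k$ be its leading index.

Reducing $f$ modulo $G_{k-1}$ uses only attached vectors with smaller leading index, so $\ell(f)=1$. On the other hand, $f$ vanishes at all points of order $d$ up to and including $o\cup\tau o$. By (1), the level-$m$ component of $Af$ is then supported on later nodes, and so lies in $G_{k-1}$. Hence $\ell(Af)=0$. This proves (H3).

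### 5.4. Verification of (H4)

The level $m$ of $i_1$ satisfies $m^2\ne q$. This holds by choice for types 2 and 4, and because $m^2=qd>q$ for type 3.

For $l\mid q$, let $\delta_l=l^{-1}\sum_ke_{l,k}$ be the characteristic function of the point $(l,1)$. By (1), $A\delta_l=\delta_{q/l}$. Put

$$\rho=\sum_{l\mid q,\ 1<l<q,\ l\ne m}\delta_l.$$

This vector is nonnegative and vanishes on $J_0\cup\{i_1\}$. Since $q/m\ne m$, the vector $\rho+A\rho$ has positive coordinates on every level strictly between 1 and $q$. This proves (H4).

Proposition 3 now gives an admissible basis of $Q_q$. This completes the proof of Proposition 2, and hence of Theorem A. ∎
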